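\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\La}{\Lambda}
\newcommand{\I}{\mathbb I}
\newcommand{\act}{\overset{act}{\longleftrightarrow}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\title{\bf A short proof of the random-cluster\\ correlation inequality for Gibbs fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gandolfi's inequality bounds the covariance of two local events in a Gibbs field by a connection probability in a random cluster representation of two independent copies of the field. We deduce it from one observation: the configuration which follows the first copy on the cluster of one support, and the second copy elsewhere, is again a sample of the field. The proof also halves the bound, which then becomes sharp.
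\end{abstract}

\section{Introduction}

For a zero field Ising ferromagnet, two-point functions are connection probabilities in the FK model \cite{FK72}. Gandolfi \cite[Theorem 3.1]{G18} found a one-sided substitute which is valid for all local events of all finite alphabet Gibbs fields. One takes two independent copies of the field, conditions on their sum, and chooses a random cluster representation (RCR) of the conditional law. The covariance of two events is then at most the averaged probability that active hyperbonds join their supports.

This note gives a short proof of that theorem. We glue the two copies along the cluster of the first support. The glued configuration has the law of the field, and this expresses the covariance as the mean of a variable which vanishes unless the supports are connected.

The generalized RCR's used here come from van den Berg and Gandolfi \cite{BG13}. That flipping a cluster preserves a joint law of spins and bonds is the principle of the Swendsen--Wang and Wolff algorithms \cite{SW87,ES88,W89}. Exchanging two copies on a cluster goes back to van den Berg \cite{B93}, and was developed in \cite{CMR98,S05}; see \cite{CP20} for a general account. The proof in \cite{G18} contains such an exchange as well. Our contribution is to use it as a coupling, which removes the computations around it. Section 4.2 makes the comparison in detail.

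The same coupling gives the optimal constant $1/2$, a covariance bound which does not deteriorate with the size of the supports, and a bound in total variation. As in \cite{G18}, the RCR's are symmetric under exchange of the copies. That convention is introduced in Section 2.5 of \cite{G18} and used in the proof there, although the statement of the theorem does not repeat it. We show in Section 3.2 that it can be relaxed but cannot be dropped.

\section{Preliminaries}

This section recalls the definitions of \cite{G18}. No result of that paper is used.

\subsection{Overlap and non overlap distributions}

Let $\La$ be a finite set, $F\subset\mathbb R$ a finite alphabet, and $\Omega=F^\La$. Let $\mathcal B$ be a finite indexed family of subsets of $\La$, the {\bf hyperbonds}. A probability $\mu$ on $\Omega$ is {\bf Gibbs} if
\[
\mu(\omega)\propto\prod_{b\in\mathcal B}e^{\phi_b(\omega_b)},
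\qquad \phi_b:F^b\to[-\infty,\infty).
\]
This includes hard constraints. It also includes boundary conditions: a hyperbond which leaves $\La$ is replaced by its trace on $\La$, and the outside spins are absorbed into $\phi_b$.

For any probability $\mu$ on $\Omega$, the {\bf overlap distribution} $\rho$ is the law of the sitewise sum $\sigma$ of two independent samples of $\mu$. We only consider $\sigma$ with $\rho(\sigma)>0$. Put
\[
\Omega_b(\sigma)=\{\xi\in F^b:\sigma_b-\xi\in F^b\},
\qquad \Omega(\sigma)=\Omega_\La(\sigma).
\]
These are product sets, and the reflection $\xi\mapsto\sigma_b-\xi$ is an involution of $\Omega_b(\sigma)$. The {\bf non overlap distribution} is the law of the first sample given the sum:
\begin{equation}\label{fold}
\mu^\sigma(\omega)=\frac{\mu(\omega)\,\mu(\sigma-\omega)}{\rho(\sigma)},
\qquad\omega\in\Omega(\sigma).
\end{equation}

\subsection{Random cluster representations}\label{sRCR}

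Consider families $\eta=(\eta_b)_{b\in\mathcal B}$ of sets $\eta_b\subseteq\Omega_b(\sigma)$. We call $\omega\in\Omega(\sigma)$ {\bf compatible} with $\eta$, and write $\omega\sim\eta$, if $\omega_b\in\eta_b$ for every $b$. An {\bf RCR} of $\mu^\sigma$ is a probability $\nu^\sigma$ on such families for which
\begin{equation}\label{rcr}
\mu^\sigma(\omega)=\frac1{Z_\sigma}\sum_\eta\nu^\sigma(\eta)\,\I_{\omega\sim\eta},
\qquad\omega\in\Omega(\sigma),
\end{equation}
with a constant $Z_\sigma$. It is {\bf Bernoulli} if the $\eta_b$ are independent under $\nu^\sigma$. It is {\bf symmetric} if, $\nu^\sigma$-almost surely, $\xi\in\eta_b$ implies $\sigma_b-\xi\in\eta_b$ for every $b$.

For Gibbs $\mu$, symmetric Bernoulli RCR's exist by the {\bf level set construction} of \cite{BG13}. Indeed, $\mu^\sigma(\omega)\propto\prod_b\psi_b(\omega_b)$, where $\psi_b(\xi)=e^{\phi_b(\xi)+\phi_b(\sigma_b-\xi)}$ is reflection invariant on $\Omega_b(\sigma)$. With independent uniform variables $U_b\in(0,1]$, take $\eta_b=\{\xi:\psi_b(\xi)\ge U_b\max\psi_b\}$. Then $\xi\in\eta_b$ with probability $\psi_b(\xi)/\max\psi_b$, which gives \eqref{rcr}.

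\subsection{Active hyperbonds and the integrated distribution}

A hyperbond $b$ is {\bf active} if $\eta_b\ne\Omega_b(\sigma)$. The {\bf cluster} of $D\subseteq\La$ is the smallest set which contains $D$ and contains every active hyperbond it meets. We write $D\act D'$ if the cluster of $D$ meets $D'$. Thus either $D\cap D'\neq\emptyset$, or a chain of active hyperbonds, each meeting the next, leads from $D$ to $D'$.

The {\bf random cluster probability} $P^\sigma$ and the {\bf integrated} connection probability are given by
\begin{equation}\label{int}
P^\sigma(\eta)=\frac1{Z_\sigma}\sum_{\omega\in\Omega(\sigma)}\nu^\sigma(\eta)\,\I_{\omega\sim\eta},
\qquad
\overline P(D\act D')=\sum_\sigma\rho(\sigma)\,P^\sigma(D\act D').
\end{equation}

\section{Main results}

\subsection{Correlation inequality}

Theorem 3.1 of \cite{G18} is the following statement for Gibbs $\mu$ and Bernoulli $\nu^\sigma$, with $1$ in place of $1/2$.

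\begin{theorem}\label{main}
Let $\mu$ be a probability on $\Omega$, and for each $\sigma$ let $\nu^\sigma$ be any symmetric RCR of $\mu^\sigma$. If the events $A$ and $B$ depend only on the spins in $\La_A$ and $\La_B$, respectively, then
\begin{equation}\label{ineq}
|\mu(A\cap B)-\mu(A)\mu(B)|\le\tfrac12\,\overline P(\La_A\act\La_B).
\end{equation}
\end{theorem}

\begin{proof}
Draw $(\sigma,\omega,\eta)$ with probability
\begin{equation}\label{joint}
\rho(\sigma)\,Z_\sigma^{-1}\,\nu^\sigma(\eta)\,\I_{\omega\sim\eta},
\end{equation}
and put $\omega'=\sigma-\omega$. By \eqref{fold} and \eqref{rcr}, $\omega$ and $\omega'$ are independent with law $\mu$. Let $C$ be the cluster of $\La_A$, and define
\[
\omega^*=\omega\ \text{ on }C,\qquad\omega^*=\omega'\ \text{ off }C.
\]

For fixed $\sigma$ and $\eta$, the map $\omega\mapsto\omega^*$ is an involution of $\Omega(\sigma)$. An active hyperbond $b$ lies inside $C$ or outside $C$, so $\omega^*_b$ is $\omega_b$ or $\sigma_b-\omega_b$; the other hyperbonds impose no constraint. By symmetry, the map therefore preserves compatibility with $\eta$, and hence the weight \eqref{joint}. So $\omega^*$ has law $\mu$ too.

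Since $\I_A(\omega)=\I_A(\omega^*)$, expanding the product below gives
\begin{equation}\label{identity}
\mu(A\cap B)-\mu(A)\mu(B)
=\mathbb E\Big[\big(\I_A(\omega)-\tfrac12\big)\big(\I_B(\omega^*)-\I_B(\omega')\big)\Big].
\end{equation}
The product has modulus at most $1/2$. It vanishes unless $C$ meets $\La_B$, and by \eqref{int} this has probability $\overline P(\La_A\act\La_B)$.
\end{proof}

\begin{remark}
The proof works unchanged if the family $\mathcal B$ depends on $\sigma$. In particular, one may delete from every hyperbond the overlap sites, those whose spin is determined by $\sigma$, so that connections cannot pass through them.
\end{remark}

The next statement sharpens \cite[Corollary 3.2]{G18}, where the constant is exponential in the size of the supports. Write $\osc X=\max X-\min X$, and $\mu_D$ for the marginal of $\mu$ on $F^D$.

\begin{corollary}\label{cor}
Let $\mu$ and $\nu^\sigma$ be as in Theorem \ref{main}. If $X$ and $Y$ are real functions of the spins in $D$ and $D'$, respectively, then
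\[
|\Cov(X,Y)|\le\tfrac12\,\osc X\,\osc Y\;\overline P(D\act D').
\]
If $D$ and $D'$ are disjoint, then for every $E\subseteq F^{D\cup D'}$
\[
|\mu_{D\cup D'}(E)-(\mu_D\times\mu_{D'})(E)|\le\overline P(D\act D').
\]
\end{corollary}

\begin{proof}
Build $\omega^*$ from the cluster of $D$. For the first bound, use \eqref{identity} with $X$, $Y$ and $(\max X+\min X)/2$ in place of $\I_A$, $\I_B$ and $1/2$. For the second, note that $(\omega^*_D,\omega^*_{D'})$ has law $\mu_{D\cup D'}$ and $(\omega_D,\omega'_{D'})$ has law $\mu_D\times\mu_{D'}$. These pairs agree unless $D\act D'$.
\end{proof}

\subsection{Conditions on the representation}

This subsection is not needed for Theorem \ref{main}. It concerns the role of symmetry.

\begin{remark}
For Bernoulli RCR's it suffices that each function $w_b(\xi)=\nu^\sigma(\xi\in\eta_b)$ be reflection invariant. This holds, for instance, when $\eta_b$ and $\sigma_b-\eta_b$ merely have the same law, or when $w_b\propto\psi_b$. To see this, put $q_b=\nu^\sigma(\eta_b=\Omega_b(\sigma))$ and fix the set $G$ of active hyperbonds, which determines $C$. The sum of \eqref{joint} over all $\eta$ with active set $G$ is
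\[
\rho(\sigma)\,Z_\sigma^{-1}\prod_{b\notin G}q_b\prod_{b\in G}\big(w_b(\omega_b)-q_b\big).
\]
No factor changes under $\omega\mapsto\omega^*$. So $\omega^*$ again has law $\mu$, and the proof ends as before.
\end{remark}

Without any symmetry the inequality is false, whatever the constant. The following example uses incompatible bonds, a device taken from \cite[Example 1]{G18}.

\begin{example}
Let $F=\{0,1\}$, $\La=\{1,2,3\}$, $\mathcal B=\{\{1\},\{3\},\{1,2\},\{2,3\}\}$, and
\[
\mu(\omega)\propto2^{\,\I_{\omega_1=\omega_2}+\I_{\omega_2=\omega_3}}.
\]
The events $\{\omega_1=1\}$ and $\{\omega_3=1\}$ have covariance $\frac5{18}-\frac14=\frac1{36}$.

For $\sigma\ne(1,1,1)$ use the level set construction. Some edge $b$ contains a site with $\sigma_i\ne1$. Then $\Omega_b(\sigma)$ is a single orbit of the reflection, so $\psi_b$ is constant and $b$ is never active.

For $\sigma=(1,1,1)$ we have
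\[
\mu^\sigma(\omega)\propto4^{\,\I_{\omega_1=\omega_2}+\I_{\omega_2=\omega_3}}
\propto4^{1-\omega_1}\,4^{\omega_3}\,16^{\omega_1\omega_2}\,16^{(1-\omega_2)(1-\omega_3)}.
\]
Hence $\mu^\sigma$ has a Bernoulli RCR in which the four hyperbonds impose the constraints
\[
\omega_1=0,\qquad\omega_3=1,\qquad\omega_1=\omega_2=1,\qquad\omega_2=\omega_3=0
\]
with probabilities $\frac34,\frac34,\frac{15}{16},\frac{15}{16}$, and are otherwise inactive. The last two constraints contradict each other, so under $P^\sigma$ the two edges are never both active. Altogether $\overline P(1\act3)=0$.
\end{example}

\section{Applications and related works}

\subsection{Ising models and spin glasses}

Let $F=\{-1,1\}$ and $\mu(\omega)\propto\exp(\sum_{\{i,j\}}J_{ij}\omega_i\omega_j+\sum_ih_i\omega_i)$, and use the level set construction. The function $\psi_b$ is constant unless $b=\{i,j\}$ with $\sigma_i=\sigma_j=0$, in which case it equals $e^{2J_{ij}\omega_i\omega_j}$. So an edge can be active only if the copies disagree at both its ends and $J_{ij}\omega_i\omega_j>0$. Given $\omega$ and $\omega'$, such edges are active independently, with probabilities $1-e^{-4|J_{ij}|}$. As observed in \cite{G18}, they are the blue bonds of \cite{MNS08} in the non overlap region.

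Suppose now that all $J_{ij}\ge0$, and take $A=\{\omega_k=1\}$ and $B=\{\omega_\ell=1\}$ with $k\ne\ell$. On $\{k\act\ell\}$ we have $\omega^*_\ell=\omega_k=-\omega'_\ell$, so the product in \eqref{identity} equals $1/2$. Thus \eqref{ineq} is an equality, for arbitrary fields, and its constant is optimal. Two-copy formulas of this kind for ferromagnets are known; see \cite{CMR98,AHP20,EHL26}.

\subsection{Earlier proofs and disagreement percolation}

The argument of \cite{G18} fixes $\sigma$ and splits the sum over $\eta$ according to whether the supports are connected. In the disconnected part it decomposes $\La$ into clusters, factorizes the sum over spins, and reflects one factor. This yields
\[
\mu^\sigma(A\cap B)\le\mu^\sigma\big(A\cap(\sigma-B)\big)+P^\sigma(\La_A\act\La_B).
\]
A second computation averages over $\sigma$, and the lower bound comes from passing to $B^c$. We keep only the reflection. Because it is performed for every $\eta$, connected or not, it produces an exact sample of $\mu$. The splitting, the factorization and the intermediate inequality then become unnecessary, and \eqref{identity} gives both signs at once.

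The closest short arguments known to us exchange two copies on their disagreement clusters. They give covariance bounds for hard core models \cite{BS94}, \cite[Section 8.1]{HP22} and for polymer gases \cite{LL26}. Those bounds involve full disagreement clusters, of which the active clusters in Section 4.1 are a random thinning, so they do not contain \eqref{ineq}. For pair interactions and one particular law of the bonds, invariance under cluster flips is proved in \cite[Chapter 8]{S05} and \cite[Section 2]{CP20}. The second paragraph of the proof of Theorem \ref{main} is the counterpart of that invariance for an arbitrary symmetric RCR.

\end{document}
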